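\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\es}{\mathfrak e_6}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}

\title[Fine gradings on $\es$ by means of traces]{Fine gradings on $\mathfrak e_6$ by means of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
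We give a short proof, without computer, that the Lie algebra $\es$ over an algebraically closed field of characteristic zero has exactly fourteen fine gradings, and we compute their groups and types. Two inequalities for traces reduce the problem to linear algebra in dimension at most eight.
\end{abstract}

\maketitle

\section{Introduction}

Every grading on a simple Lie algebra is a coarsening of a fine one. Over an algebraically closed field $\F$ of characteristic zero, the fine gradings correspond to the maximal abelian diagonalizable subgroups (MAD-groups) of the automorphism group \cite{PZ}. They were classified in \cite{Eclas} for the classical algebras, and in \cite{g2,f4} for $\mathfrak g_2$ and $\mathfrak f_4$; see also the monograph \cite{EK}. The purpose of this paper is to give a simpler proof of the classification for $\es$, which is due to Draper and Viruel \cite{DV}.

\begin{te}\label{main}
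Up to equivalence, $\es$ admits exactly $14$ fine gradings. Their MAD-groups, their types and the dimensions of their identity components $L_e$ are the following. The groups $\Q_1,\dots,\Q_5$ lie in $\Int\es$, and the others do not.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
MAD-group & Structure & Type & $\dim L_e$\\
\hline\hline
$\Q_1$ & $\Z_3^4$ & $(72,0,2)$ & $0$\\
$\Q_2$ & $(\F^*)^2\times\Z_3^2$ & $(60,9)$ & $2$\\
$\Q_3$ & $\Z_3^2\times\Z_2^3$ & $(64,7)$ & $0$\\
$\Q_4$ & $(\F^*)^2\times\Z_2^3$ & $(48,1,0,7)$ & $2$\\
$\Q_5$ & $(\F^*)^6$ & $(72,0,0,0,0,1)$ & $6$\\
\hline
$\Q_6$ & $(\F^*)^4\times\Z_2$ & $(72,1,0,1)$ & $4$\\
$\Q_7$ & $\Z_2^6$ & $(48,1,0,7)$ & $0$\\
$\Q_8$ & $\F^*\times\Z_2^4$ & $(57,0,7)$ & $1$\\
$\Q_9$ & $\Z_3^3\times\Z_2$ & $(26,26)$ & $0$\\
$\Q_{10}$ & $(\F^*)^2\times\Z_2^3$ & $(60,7,0,1)$ & $2$\\
$\Q_{11}$ & $\Z_4\times\Z_2^4$ & $(48,13,0,1)$ & $0$\\
$\Q_{12}$ & $\F^*\times\Z_2^5$ & $(73,0,0,0,1)$ & $1$\\
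$\Q_{13}$ & $\Z_2^7$ & $(72,0,0,0,0,1)$ & $0$\\
$\Q_{14}$ & $\Z_4^3$ & $(48,15)$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{te}

The proof in \cite{DV} uses the non-toral elementary abelian subgroups of $\Int\es$, the fine gradings on $\mathfrak g_2$, $\mathfrak f_4$ and $\mathfrak c_4$, and computer calculations in the Weyl group. Yu \cite{Yu1,YuE} obtained the classification independently, for compact groups and without computer. He studies the finite subgroups through the possible orders of their elements and the infinite ones through Levi subgroups, and he relies on his classifications for matrix groups, spin groups, $G_2$ and $F_4$ (see \cite{Yu1,YuSpin}).

Our technique is the following. The mean of the adjoint trace over a MAD-group $Q$ is $\dim Q$. On the other hand, an automorphism whose Kac coordinates vanish on certain nodes has a large trace. So $Q$ has an element with a nonzero coordinate at one of those nodes, and by maximality it contains the automorphism attached to that node. This treats finite and infinite groups together, and it places $Q$ in one of five centralizers, of types
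\[
A_5A_1,\qquad A_2A_2A_2,\qquad A_2A_2,\qquad A_3A_1,\qquad C_4 .
\]
There only Pauli matrices are needed. No gradings on other exceptional algebras, no elementary abelian subgroups and no subgroups of spin groups have to be classified. Moreover, the maximality of the fourteen groups is read off from the table. Apart from textbook facts, we quote only Kac's description of the automorphisms of finite order and Steinberg's connectedness theorem.

The reduction just described is the new part. Several other ingredients have been used before. Steinberg's theorem, the commutator pairing $\gamma$ below, and Pauli matrices in centralizers of type $A$ appear in \cite{YuE}. Draper and Elduque \cite{DE} combine Pauli matrices with Kac coordinates to find the finite MAD-groups of $E_8$, and Lemma~\ref{vertex} extends their observation that the elements of such groups have semisimple fixed subalgebras. The use of the $\mathfrak c_4$-model comes from \cite{DV}. The MAD-groups of $\PSp_8$, which we derive again, are known from \cite{Eclas}. Averaging a character over a finite subgroup is a classical device; see for instance \cite{Griess}.

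The paper is organized as follows. Section~\ref{gen} collects the tools and states the two reduction results. Section~\ref{inner} describes and classifies the inner gradings, and Section~\ref{techinner} proves the reduction used there. Sections~\ref{outer} and~\ref{techouter} do the same for the outer gradings, and the latter ends with the proof of Theorem~\ref{main}.

\section{Generalities}\label{gen}

\subsection{Gradings and quasitori}

Put $L=\es$ and $G=\Aut L$. The identity component $G^\circ=\Int L$ has index $2$. Its simply connected cover $\widetilde G$ has centre of order $3$, and outer automorphisms invert this centre. We write $\mu_m$ for the group of $m$th roots of unity. We identify the algebraic numbers in $\F$ with those in $\mathbb C$ and put $\zeta_m=e^{2\pi i/m}$. Unless otherwise stated, $\tr x$ is the trace of $x\in G$ on $L$. It is real if $x$ has finite order, because $x$ preserves the Killing form.

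A \emph{quasitorus} is a closed abelian subgroup consisting of semisimple elements. A quasitorus $Q\le G$ induces the grading $L=\bigoplus_\chi L_\chi$ by its characters, whose identity component is the fixed subalgebra $L^Q$. The \emph{type} of the grading is $(n_1,n_2,\dots)$, where $n_i$ is the number of components of dimension $i$. We use the same word for any $Q$-module. A \emph{MAD-group} is a maximal quasitorus of $G$, so it contains every semisimple element that centralizes it. We call it \emph{inner} if it lies in $G^\circ$, and \emph{outer} otherwise. Passing to the induced grading is a bijection from the conjugacy classes of MAD-groups to the equivalence classes of fine gradings (\cite{PZ}, \cite[\S1.4]{EK}).

Part (a) of the first lemma is well known \cite{f4,Eroot}.

\begin{lm}\label{basic}
Let $Q\le G$ be a quasitorus.
\begin{itemize}
\item[(a)] If $Q$ is a MAD-group, then $L^Q=\Lie Q$.
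\item[(b)] If $L^Q=\Lie Q$, then $\dim L_\chi\le1$ for every $\chi$ that is nontrivial on $Q^\circ$.
\item[(c)] If $Q$ is a MAD-group, it has an element $x$ of finite order with $\tr x\le\dim Q$. If $Q$ is outer, $x$ can be chosen outer.
\end{itemize}
\end{lm}

\begin{proof}
The centralizer of a quasitorus is reductive, and its Lie algebra is the fixed subalgebra.

(a) A maximal torus of the centralizer of $Q$ lies in $Q$, so it is central. Hence the connected centralizer is a torus, and it equals $Q^\circ$.

(b) The centralizer of $\ker\chi$ has Lie algebra $\bigoplus_{n\in\Z}L_{n\chi}$. The zero weight space of $Q^\circ$ in this algebra is $\Lie Q^\circ$. So $Q^\circ$ is a maximal torus of that centralizer, and $L_\chi$ is zero or a root space.

(c) For a suitable $n$, the finite group $F=\{x\in Q\mid x^n=1\}$ meets every component of $Q$ and satisfies $L^F=L^Q$. The mean of $\tr$ over $F$ is $\dim L^F=\dim Q$. Its mean over $F\cap G^\circ$ is $\dim L^{F\cap G^\circ}\ge\dim Q$. So, if $Q$ is outer, the mean over $F\setminus G^\circ$ is at most $\dim Q$.
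\end{proof}

\subsection{Automorphisms of finite order}

We use two affine diagrams with marks $m_i$. The diagram $E_6^{(1)}$ has a central node of mark $3$, three neighbouring nodes of mark $2$, and three \emph{tips} $\alpha_0,\alpha_1,\alpha_6$ of mark $1$. The diagram $E_6^{(2)}$ is
\[
\alpha_0-\alpha_1-\alpha_2\Leftarrow\alpha_3-\alpha_4,\qquad\text{with marks }1,2,3,2,1 .
\]
For $\kappa=1$ let $\sigma=1$, and for $\kappa=2$ let $\sigma$ be the diagram involution of $L$. Let $T$ be the standard maximal torus of the fixed group of $\sigma$ in $G^\circ$. This group has type $E_6$ or $F_4$, and its simple roots are the $\alpha_i$ with $i\ge1$. Given coprime integers $s_i\ge0$ indexed by the nodes of $E_6^{(\kappa)}$, put
\[
m=\kappa\sum_i m_is_i,\qquad x_s=\sigma t,\quad\text{where $t\in T$ and $\alpha_i(t)=\zeta_m^{s_i}$ for $i\ge1$.}
\]
The \emph{support} of $x_s$ is $\{i\mid s_i\ne0\}$. If it is $\{j\}$, we call $x_s$ the \emph{vertex} at $j$. The following holds by \cite[Theorem~8.6 and Proposition~8.6]{Kac}.
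\begin{itemize}
\item[(K1)] The order of $x_s$ is $m$, and every element of finite order in $\sigma G^\circ$ is conjugate to some $x_s$. A symmetry of the diagram does not change the conjugacy class.
\item[(K2)] There are vectors $Y_i^\pm\in L$ of weights $\pm\alpha_i$, independent of $s$, such that $L^{x_s}$ is generated by $\Lie T$ and the $Y_i^\pm$ with $s_i=0$. Its Dynkin diagram is obtained by deleting the support, and the dimension of its centre is the size of the support minus one.
\item[(K3)] Let $x$ be the vertex at $j$, and let $L_{\bar r}$ be its eigenspace for $\zeta_m^r$. Then $L_{\bar1}$ is an irreducible $L_{\bar0}$-module of lowest weight $\alpha_j$, and $L_{\bar0}+L_{\bar1}$ generates $L$.
\end{itemize}
These facts are proved over $\mathbb C$. For each $m$ they are first order statements with algebraic coefficients, so they hold over $\F$.

Let $u_2$ and $u_3$ be vertices of $E_6^{(1)}$ at nodes of marks $2$ and $3$. Let $v_2,v_3,v_4$ be the vertices of $E_6^{(2)}$ at $\alpha_2,\alpha_3,\alpha_4$. Then (K2) and (K3) give:
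\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$x$ & Order & $L_{\bar0}$ & Dimensions & $L_{\bar1}$\\
\hline\hline
$u_2$ & $2$ & $\sll(W)\oplus\sll(U)$ & $6,2$ & $\Lambda^3W\otimes U$\\
$u_3$ & $3$ & $\sll(V_1)\oplus\sll(V_2)\oplus\sll(V_3)$ & $3,3,3$ & $V_1\otimes V_2\otimes V_3$\\
$v_2$ & $6$ & $\sll(W)\oplus\sll(U)$ & $3,3$ & $W\otimes U$\\
$v_3$ & $4$ & $\sll(W)\oplus\sll(U)$ & $4,2$ & $\Sym^2W\otimes U$\\
$v_4$ & $2$ & $\spp(V)$ & $8$ & $\Lambda^4V-\Lambda^2V$\\
\hline
\end{tabular}
\end{center}
Differences of modules are taken in the representation ring. For $v_2$ and $v_3$, the ideal $\sll(W)$ comes from the nodes to the left of the deleted one.

Write $C_x$ for the identity component of the centralizer of $x$ in $G$. For the five vertices above, $C_x$ acts faithfully on $L_{\bar1}$ by (K3). So it is the quotient of the evident product of special linear or symplectic groups by the central elements that act trivially on $L_{\bar1}$.

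\subsection{Structure of a MAD-group}

Steinberg's theorem \cite[Theorem~8.1]{St} says that the fixed group of a semisimple automorphism of $\widetilde G$ is connected. It has two consequences for an element $x\in G$ of finite order.
\begin{itemize}
\item[(S1)] Let $x$ be inner. For $y\in G^\circ$ commuting with $x$, let $\gamma(x,y)\in Z(\widetilde G)$ be the commutator of lifts of $x$ and $y$. Then $y\in C_x$ if and only if $\gamma(x,y)=1$. This always holds if $x^2=1$.
\item[(S2)] Let $x$ be outer. Then every $y\in G^\circ$ commuting with $x$ lies in $C_x$. Indeed, a lift satisfies $x(\tilde y)=\tilde yz$ with $z$ central, and then $x$ fixes the lift $\tilde yz^{-1}$.
\end{itemize}

\begin{lm}\label{vertex}
Let $Q$ be a MAD-group with $x_s\in Q\subset\langle x_s\rangle C_{x_s}$. Let $v$ be the vertex at any node of the support of $x_s$. Then $v\in Q$ and $C_{x_s}\subset C_v$.
\end{lm}

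\begin{proof}
By (K2), $L^{x_s}\subset L^v$, so $C_{x_s}\subset C_v$. Also $v$ commutes with $x_s$, since both lie in the abelian group $\langle\sigma\rangle T$. Thus $v$ centralizes $Q$.
\end{proof}

We can now state the reduction. The proofs are in Sections~\ref{techinner} and~\ref{techouter}.

\begin{pr}\label{redinner}
Every inner MAD-group is conjugate to a subgroup of $C_{u_2}$ or of $C_{u_3}$.
\end{pr}

\begin{pr}\label{redouter}
Every outer MAD-group contains a conjugate of $v_2$, $v_3$ or $v_4$.
\end{pr}

\subsection{Pauli matrices}

Let $b_d$ and $c_d$ be the matrix $\diag(1,\zeta_d,\dots,\zeta_d^{d-1})$ and the cyclic shift of $\F^d$, both multiplied by $\zeta_{2d}$ if $d$ is even. They lie in $\SL_d$, and
\[
b_dc_d=\zeta_dc_db_d,\qquad b_d^d=c_d^d=(-1)^{d-1}.
\]

Suppose that a quasitorus $A$ acts projectively on a space $V$, that is, through a morphism $A\to\PGL(V)$. Commutators of lifts to $\SL(V)$ define an alternating bicharacter $\beta_V\colon A\times A\to\mu_{\dim V}$. The finite group $E=A/\rad\beta_V$ is an orthogonal product of subgroups $\langle a_j,a'_j\rangle\cong\Z_{d_j}^2$ with $\beta_V(a_j,a'_j)=\zeta_{d_j}$. Choose any such generators, and put $S=\bigotimes_j\F^{d_j}$. For $e=\prod_j a_j^{k_j}(a'_j)^{l_j}\in E$ put $X_e=\bigotimes_jb_{d_j}^{k_j}c_{d_j}^{l_j}$, a matrix defined up to a scalar. It has trace zero unless $e$ is trivial. The $X_e$ form a basis of $\End S$, and under conjugation they afford each character of $E$ once. The next lemma is the finite Stone--von Neumann theorem; compare \cite[Chapter~2]{EK}.

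\begin{lm}\label{pauli}
The space $V$ is a direct sum of irreducible $A$-stable subspaces. Each irreducible stable subspace can be identified with $S$ so that every $a\in A$ acts as a multiple of $X_e$, where $e$ is the class of $a$. Hence $V=S\otimes M$, with $a$ acting as $X_e$ tensored with a diagonal matrix, and $\prod_jd_j$ divides $\dim V$.
\end{lm}

\begin{proof}
The preimage in $\GL(V)$ of the image of $A$ is a finite extension of a torus, so $V$ is completely reducible. On an irreducible subspace, $\rad\beta_V$ acts by scalars by Schur's lemma. So the operators of $a_j$ and $a_j'$ can be rescaled to satisfy the relations of $b_{d_j}$ and $c_{d_j}$, and those with different $j$ commute. These relations define the matrix algebra $\End S$, whose only simple module is $S$.
\end{proof}

\section{Description of the inner gradings}\label{inner}

\subsection{Gradings based on an $\mathfrak a_5\oplus\mathfrak a_1$-model}

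We have
\[
C_{u_2}=(\SL(W)\times\SL(U))/\{(\zeta,\zeta^{-3})\mid\zeta\in\mu_6\},\qquad u_2=(1,-1).
\]
Write $W=M\otimes N$ with $\dim M=2$ and $\dim N=3$. Then $C_{u_2}$ contains $H\times\PGL(N)$, where $H=(\SL(M)\times\SL(U))/\langle(-1,-1)\rangle$. Let $T'$ and $T''$ be the diagonal tori of $H$ and $\PGL(N)$, and put
\[
P'=\langle(1,-1),(b_2,b_2),(c_2,c_2)\rangle\cong\Z_2^3,\qquad P''=\langle b_3,c_3\rangle\cong\Z_3^2 .
\]
We define
\[
\Q_2=T'\times P'',\qquad\Q_3=P'\times P'',\qquad\Q_4=P'\times T'' ,
\]
and we let $\Q_5$ be a maximal torus. The latter gives the root decomposition, of type $(72,0,0,0,0,1)$.

Since $\Lambda^3(M\otimes N)=\Sym^3M\oplus(M\otimes\sll(N))$, we have, as in Tits' construction, $L=\mathfrak g\oplus(O\otimes\sll(N))$ with
\[
\mathfrak g=\sll(M)\oplus\sll(U)\oplus(\Sym^3M\otimes U),\qquad O=\End M\oplus(M\otimes U).
\]
The four factors act as follows.
\begin{itemize}
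\item $T'$ has the weight zero twice on each of $\mathfrak g$ and $O$, and it has $12$ and $6$ further simple weights on them, respectively.
\item $P'$ has each of its $8$ characters once on $O$, and each nontrivial character twice on $\mathfrak g$. (Its elements outside $\langle u_2\rangle$ have trace zero on $U$.)
\item On $\sll(N)$, the torus $T''$ has six simple weights and the weight zero twice, and $P''$ has each nontrivial character once.
\end{itemize}
So $\Q_2$ has type $(12,1)+8(6,1)=(60,9)$, and $\Q_3$ has type $(0,7)+8(8,0)=(64,7)$. For $\Q_4$, the nonzero weights of $T''$ give $48$ components of dimension one, and the rest is $\mathfrak g\oplus O\oplus O$. So its type is $(48,1,0,7)$. The identity components have dimensions $2$, $0$ and $2$.

\subsection{A $\Z_3^4$-grading}

We have
\[
C_{u_3}=\bigl(\SL(V_1)\times\SL(V_2)\times\SL(V_3)\bigr)/\{(\lambda_1,\lambda_2,\lambda_3)\in\mu_3^3\mid\lambda_1\lambda_2\lambda_3=1\},
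\]
with centre $\langle u_3\rangle$. With $b=b_3$ and $c=c_3$, put
\[
P=\{(c^jb^{k_1},c^jb^{k_2},c^jb^{k_3})\mid j,k_i\in\Z_3,\ k_1+k_2+k_3=0\}\cong\Z_3^3
\]
and $\Q_1=\langle u_3\rangle\times P$. The nontrivial elements of $P$ have trace zero on $V_1\otimes V_2\otimes V_3$. So $L_{\bar1}$ and its dual $L_{\bar2}$ are regular representations of $P$. On $\sll(V_i)$ we find the eight nontrivial characters that depend only on $(j,k_i)$. The two characters $\zeta_3^{\pm j}$ occur for all three values of $i$, and the others occur for only one. Thus the type is $(54+18,0,2)$, and $L_e=0$.

\subsection{All the inner fine gradings}

\begin{te}\label{allinner}
Every inner MAD-group $Q$ is conjugate to one of $\Q_1,\dots,\Q_5$.
\end{te}

\begin{proof}
By maximality, it is enough to conjugate $Q$ into one of these groups. We apply Proposition~\ref{redinner}. Each $\Q_i$ contains the centre of the group $C_{u_2}$ or $C_{u_3}$ in which it was defined, so the inclusion can be checked projectively.

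Suppose first that $Q\subset C_{u_2}$. As $Q$ is abelian, $\beta_U=\beta_W^{-3}$. That is, $\beta_U$ is the $2$-part of $\beta_W$. By Lemma~\ref{pauli}, $Q/\rad\beta_W\cong\Z_d^2$ with $d\mid6$. Apply that lemma to $W$ and to $U$, with the same generators for the $2$-part. In suitable bases we obtain:
\begin{itemize}
\item if $d=1$, then $Q$ is diagonal on $W$ and $U$, so $Q\subset\Q_5$;
\item if $d=2$, then $Q$ acts by the same Pauli matrices on $M$ and $U$, and diagonally on $N$, so $Q\subset\Q_4$;
\item if $d=3$, then $Q$ acts by Pauli matrices on $N$, and diagonally on $M$ and $U$, so $Q\subset\Q_2$;
\item if $d=6$, then $Q$ acts by Pauli matrices on $N$, and by the same Pauli matrices on $M$ and $U$, so $Q\subset\Q_3$.
\end{itemize}

Suppose now that $Q\subset C_{u_3}$. By (S1) and the first case, we may assume that $Q$ contains no conjugate of $u_2$. Put $\beta_i=\beta_{V_i}$, so that $\beta_1\beta_2\beta_3=1$. If some $\beta_i$ were trivial, $Q$ would be diagonal on $V_i$. It would then centralize, and hence contain, $\diag(-1,-1,1)\in\SL(V_i)$. Both this element and $u_2$ have the form $\alpha^\vee(-1)$ for a root $\alpha$ of $L$, so they are conjugate, a contradiction.

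By Lemma~\ref{pauli}, the image of $Q$ in each $\PGL(V_i)$ is therefore $\Z_3^2$. So $Q/\langle u_3\rangle$ is an $\F_3$-vector space, and the $\beta_i$, written additively, are alternating forms of rank two on it with sum zero. Since $\beta_1+\beta_2$ has rank two, $\beta_1\wedge\beta_2=0$, so $\beta_1$ and $\beta_2$ have a common linear factor $j$. Write $\beta_i=k_i\wedge j$ with $k_3=-k_1-k_2$. By Lemma~\ref{pauli}, in a suitable basis each $a\in Q$ acts on $V_i$ as a multiple of $c^{j(a)}b^{k_i(a)}$. Thus $Q\subset\Q_1$.
\end{proof}

\section{Technical proofs for the inner gradings}\label{techinner}

\begin{lm}\label{trinner}
If $x_s$ is inner and its support consists of tips, then $\tr x_s\ge6$.
\end{lm}

\begin{proof}
The coefficients of $(\alpha_1,\alpha_6)$ are $(0,0)$ for $24$ roots of $E_6$. Each of the values $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ is taken by $8$ roots. With $z=\alpha_1(x_s)$ and $w=\alpha_6(x_s)$, this gives
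\[
\tr x_s=30+16\operatorname{Re}(z+w+zw)=6+8\,|1+z+zw|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{redinner}]
Let $Q$ be an inner MAD-group, and let $R$ be the radical of the alternating pairing $\gamma$ on $Q$. If $x\in R$ has finite order, then $Q\subset C_x$ by (S1). If such an $x$ is conjugate to an $x_s$ whose support contains a node of mark $2$ or $3$, Lemma~\ref{vertex} finishes the proof. So we assume that all these supports consist of tips, and we derive a contradiction.

\emph{Step 1: $R\ne Q$.} Otherwise $\dim Q\ge6$, by Lemmas~\ref{basic}(c) and~\ref{trinner}. Then $R=Q$ is a maximal torus and contains a conjugate of $u_2$, against our assumption.

\emph{Step 2: $R=1$.} Otherwise take $1\ne x\in R$ of finite order. Its support has two or three tips. So the centralizer of $\tilde x$ in $\widetilde G$ is a connected reductive group whose derived group has type $D_5$ or $D_4$. This centralizer contains the preimage of $Q$. By Step~1, its derived group therefore contains $Z(\widetilde G)$. But the centre of a group of type $D$ has no element of order $3$.

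\emph{Step 3.} All cubes lie in $R$. So $Q$ is a finite elementary abelian $3$-group on which $\gamma$ is nondegenerate, and $\sum_{x\in Q}\tr x=0$ by Lemma~\ref{basic}(a). An element $x$ of order $3$ has trace $\frac32(\dim L^x-26)$. By (K1) and (K2), $\dim L^x$ is one of $46$, $36$, $30$, $28$, $24$, and the last value occurs only for the class of $u_3$. So that class has trace $-3$, and the others have positive trace. We may thus assume that $u_3\in Q$. Moreover $78\le3(|Q|-1)$, that is, $|Q|\ge27$. Hence the subgroup $u_3^\perp=Q\cap C_{u_3}$, which has index $3$, is not isotropic for $\gamma$. We finish by showing that it is.

Take $y\in Q\setminus C_{u_3}$. Suppose that $y$ preserves the three ideals $\sll(V_i)$. Having order $3$, it acts on them by inner automorphisms. It then differs from an element of $C_{u_3}$ by an element of $G^\circ$ that fixes $\Lie T$ pointwise, that is, by an element of $T\subset C_{u_3}$. This is absurd. So $y$ permutes the ideals cyclically.

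Now $y$ acts on the simply connected cover $\widehat C=\SL_3^3$ of $C_{u_3}$, and its fixed group in $Z(\widehat C)$ has order $3$. The kernel of $\widehat C\to G^\circ$ has order $9$, so the kernel $K$ of $\widehat C\to\widetilde G$ has order $3$. As $K$ is $y$-stable, $y$ fixes it pointwise, and so $K=Z(\widehat C)^y$. Take $a,a'\in u_3^\perp$. Their lifts to $\widehat C$ are fixed by $y$ up to central factors. So the commutator of the lifts lies in $Z(\widehat C)^y=K$. This says that $\gamma(a,a')=1$.
\end{proof}

\section{Description of the outer gradings}\label{outer}

\subsection{Gradings based on a $\mathfrak c_4$-model}\label{c4}

Here $C_{v_4}=\PSp(V)$ with $\dim V=8$.

Let $E=\F_2^{2r}$ carry a nondegenerate alternating bicharacter $\beta$, and let $S$ and $X_e$ be as in Lemma~\ref{pauli}. Consider a symplectic form on $S$ which every $X_e$ preserves up to a scalar. Rescale the $X_e$ to be isometries, and define $q(e)\in\F_2$ by $X_e^2=(-1)^{q(e)}$. Then $q$ is a quadratic form with polar form $\beta$. It determines the rescaled $X_e$ up to sign, and hence the symplectic form up to a scalar. The adjoint of $X_e$ is $X_e^{-1}$, so $\spp(S)\cong\Sym^2S$ is spanned by the $X_e$ with $q(e)=1$. Comparing dimensions shows that $q$ has Arf invariant $1$.

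For $r\ge1$ such a symplectic form exists: take the tensor product of the standard alternating form on the first factor $\F^2$ and the standard symmetric forms on the others. The group $\Sp(E)$ is transitive on the quadratic forms of Arf invariant $1$, so they all occur. For $r=1$ there is only one. For $r=2$, identify $E$ with the even subsets of $\{1,\dots,6\}$ modulo complements, so that $\Sp(E)$ is the symmetric group on six letters. Then there are six such forms, and the nonzero zeros of the $i$th one are the five pairs containing $i$. In particular, $\Sp(E)$ is doubly transitive on them.

Take integers with $2^r(k+2h)=8$, where $k=0$ if $r=0$, and take forms $q_1,\dots,q_k$ of Arf invariant $1$. Let $V$ be the orthogonal sum of the corresponding symplectic spaces $S_1,\dots,S_k$ and of $h$ hyperbolic spaces $S\oplus S^*$. Consider the isometries of $V$ which preserve all these summands and, for a common $e\in E$, act on each $S_i$ and each $S$ as multiples of $X_e$. Their image $A$ in $\PSp(V)$ is a quasitorus. The quasitorus $Q=\langle v_4\rangle\times A$ is named as follows, where $q_1\ne q_2$ for $\Q_{11}$:
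\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
 & $\Q_6$ & $\Q_{10}$ & $\Q_8$ & $\Q_7$ & $\Q_{12}$ & $\Q_{11}$ & $\Q_{13}$\\
\hline
$r$ & $0$ & $1$ & $1$ & $1$ & $2$ & $2$ & $3$\\
$k$ & $0$ & $0$ & $2$ & $4$ & $0$ & $2$ & $1$\\
$h$ & $4$ & $2$ & $1$ & $0$ & $1$ & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
The kernel of $A\to E$ is $R=(\{\pm1\}^k\times(\F^*)^h)/\{\pm1\}$. If the $q_i$ coincide, every $e$ has a lift of order at most two, and $A\cong R\times E$. For $\Q_{11}$ we have $R\cong\Z_2$, and an $e$ with $q_1(e)\ne q_2(e)$ has a lift of order four, so $A\cong\Z_4\times\Z_2^3$. This gives the group structures in Theorem~\ref{main}.

To find the types, let a subscript $0$ denote the part fixed by $Q^\circ$. For $I\subset\{1,\dots,k\}$ of even size, let $\rho_I$ be the sum of the $4^r$ characters of $A$ whose restriction to $R$ is the product of the signs indexed by $I$. Put $\rho=\rho_\emptyset$. Comparing traces gives $S\otimes S^*=S_i\otimes S_i=\rho$, $S_i\otimes S_j=\rho_{ij}$ for $i\ne j$, and $\rho_I\rho_J=4^r\rho_{I\triangle J}$. We claim that the two eigenspaces of $v_4$ contribute the following.
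\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
 & $(\Sym^2V)_0$ & $(\Lambda^4V-\Lambda^2V)_0$ & Type of $L^{Q^\circ}$\\
\hline\hline
$\Q_6$ & $4$ & $2$ & $(0,1,0,1)$\\
$\Q_{10}$ & $2\rho$ & $2+2\rho$ & $(0,7,0,1)$\\
$\Q_8$ & $3\rho-2+\rho_{12}$ & $\rho+3\rho_{12}$ & $(9,0,7)$\\
$\Q_7$ & $4\rho-4+\sum\rho_{ij}$ & $2+\sum\rho_{ij}+4\rho_{1234}$ & $(48,1,0,7)$\\
$\Q_{12}$ & $\rho$ & $4+\rho$ & $(31,0,0,0,1)$\\
$\Q_{11}$ & $2\rho-2-\nu_1-\nu_2+\rho_{12}$ & $1+\nu_1\nu_2+\rho_{12}$ & $(48,13,0,1)$\\
$\Q_{13}$ & $\spp(S)$ & $6+\spp(S)$ & $(72,0,0,0,0,1)$\\
\hline
\end{tabular}
\end{center}
Here the sums run over $i<j$, and $\nu_i=\Lambda^2S_i-1$. The middle left column follows in all cases from
\[
(\Sym^2V)_0=h\rho+\sum_i\Sym^2S_i+\sum_{i<j}\rho_{ij},\qquad \Sym^2S_i=\rho-\Lambda^2S_i .
\]
We check the next column, together with the types that are not evident.
\begin{itemize}
\item For $\Q_6$, the zero weight spaces of $\Lambda^4V$ and $\Lambda^2V$ have dimensions $6$ and $4$.

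\item For $r=1$ we have
\[
\sum_n(\Lambda^nV)_0\,t^n=(1+\rho t^2+t^4)^h\prod_{i=1}^k(1+S_it+t^2).
\]
So $(\Lambda^2V)_0=h\rho+k+\sum\rho_{ij}$. For $k=0,2,4$, the module $(\Lambda^4V)_0$ is $2+4\rho$, $2+2\rho+4\rho_{12}$ and $6+2\sum\rho_{ij}+4\rho_{1234}$, respectively.

\item For $\Q_{12}$, $(\Lambda^2V)_0=\rho$ and $(\Lambda^4V)_0=\Lambda^2S\otimes\Lambda^2S^*$. If $e\ne0$, then $X_e$ has two opposite double eigenvalues, so its trace on the last module is $4$. That module is therefore $4+2\rho$.

\item For $\Q_{11}$, use $\Lambda^3S_i\cong S_i$ to get $\Lambda^4V=2+2\rho_{12}+(1+\nu_1)(1+\nu_2)$ and $\Lambda^2V=2+\nu_1+\nu_2+\rho_{12}$. Identify $E$ with its dual by $\beta$. Then $\nu_i$ consists of the five pairs containing $i$. Let $c,d$ range over $\{3,4,5,6\}$. The product $\nu_1\nu_2$ contains $\emptyset$, $\{1,c\}$ and $\{2,c\}$ once, $\{c,d\}$ twice, and $\{1,2\}$ four times. So the two columns have types $(24,6)$ and $(24,7,0,1)$.

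\item For $\Q_{13}$, let $e\ne0$ and $X_e^2=\eta=\pm1$. Then $\det(1+tX_e)=(1-\eta t^2)^4$. So the traces of $X_e$ on $\Lambda^4V$, $\Lambda^2V$ and $\Sym^2V$ are $6$, $-4\eta$ and $4\eta$. Since also $42=6+36$, we get $\Lambda^4V-\Lambda^2V=6+\Sym^2V$. Finally, $\spp(S)$ is a sum of $36$ distinct nontrivial characters.
\end{itemize}
In each case the trivial character occurs $h=\dim Q$ times in $(\Sym^2V)_0$, so $L_e=\Lie Q$. By Lemma~\ref{basic}(b), all the components outside $L^{Q^\circ}$ have dimension one. Adding them gives the types in Theorem~\ref{main}.

\subsection{A $\Z_3^3\times\Z_2$-grading and a $\Z_4^3$-grading}

Let $x=v_2$ and $(n,p)=(3,3)$, or let $x=v_3$ and $(n,p)=(4,2)$. Then
\[
C_x=(\SL(W)\times\SL(U))/\{(\zeta,\zeta^{-n/p})\mid\zeta\in\mu_n\},\qquad\dim W=n,\quad\dim U=p.
\]
The centre of $C_x$ has order $p$, so it is $\langle x^2\rangle$. The elements $(b_n,b_p^{-1})$ and $(c_n,c_p)$ commute in $C_x$ and generate a group $P\cong\Z_n^2$ that meets the centre trivially. Put
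\[
\Q_9=\langle v_2\rangle\times P\cong\Z_3^3\times\Z_2,\qquad\Q_{14}=\langle v_3\rangle\times P\cong\Z_4^3 .
\]
Let $\rho$ be the regular representation of $P$. Recall that $L_{-\bar r}$ is dual to $L_{\bar r}$.

For $v_2$ the remaining eigenspaces are $L_{\bar2}=\Sym^2W\otimes U^*$ and $L_{\bar3}=\sll(W)$. This is the usual restriction of $L=\mathfrak f_4\oplus\F^{26}$ to the subalgebra $\mathfrak a_2\oplus\mathfrak a_2$ of $\mathfrak f_4$. The nontrivial elements of $P$ have trace zero on $U$, so
\[
L_{\bar0}=2(\rho-1),\qquad L_{\pm\bar1}=\rho,\qquad L_{\pm\bar2}=2\rho,\qquad L_{\bar3}=\rho-1 .
\]
Thus $\Q_9$ has type $(26,26)$, and $L_e=0$.

For $v_3$, the space $L_{\bar2}$ is a $20$-dimensional quotient of $\Lambda^2L_{\bar1}$, which forces $L_{\bar2}=\Sym^2(\Lambda^2W)-1$. On $L_{\bar0}$ we have $\rho-1$ and three further distinct nontrivial characters. So $L_{\bar0}$ has type $(12,3)$, and $L_e=0$. We compute the traces of $P$ on the other three eigenspaces.
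\begin{itemize}
\item An element of order four has trace zero on $U$. Its eigenvalues on $W$ are $\pm\lambda,\pm i\lambda$ with $\lambda^4=-1$, so those on $\Lambda^2W$ are $1,1,-1,-1,i,-i$. Its trace on each of $L_{\bar1},L_{\bar2},L_{\bar3}$ is therefore $0$.
\item An involution acts as $\pm1$ on $U$. Its eigenvalues on $W$ are $\lambda,\lambda,-\lambda,-\lambda$ with $\lambda^4=1$. Its trace on each of $L_{\bar1},L_{\bar2},L_{\bar3}$ is therefore $\pm4$.
\end{itemize}
So every multiplicity in these three spaces is an integer of the form $(20\pm4\pm4\pm4)/16$, that is, $1$ or $2$. Each space then has type $(12,4)$, and $\Q_{14}$ has type $(48,15)$.

\subsection{All the outer fine gradings}

\begin{te}\label{allouter}
Every outer MAD-group $Q$ is conjugate to one of $\Q_6,\dots,\Q_{14}$.
\end{te}

\begin{proof}
By Proposition~\ref{redouter}, we may assume that $Q$ contains $x\in\{v_2,v_3,v_4\}$. By (S2), $Q=\langle x\rangle A$ with $A=Q\cap G^\circ\subset C_x$.

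Let $x$ be $v_2$ or $v_3$. As $A$ is abelian, $\beta_U=\beta_W^{-n/p}$. If $\beta_U=1$, we may assume that $A$ is diagonal on $U$, so that $A\subset\SL(W)\,T$. The vertex $v_4$ commutes with $x$ and $T$, and it centralizes $\SL(W)$ by (K2). Hence $v_4\in Q$, which is the case treated below.

If $\beta_U\ne1$, then $\beta_W$ has order $n$. By Lemma~\ref{pauli}, $A/\rad\beta_W\cong\Z_n^2$, and $\rad\beta_W$ acts by scalars on $W$ and on $U$. Take generators $a,a'$ with $\beta_W(a,a')=\zeta_n$, so that $\beta_U(a^{-1},a')=\zeta_p$. In suitable bases they act projectively as $(b_n,b_p^{-1})$ and $(c_n,c_p)$. So $Q$ is $\Q_9$ or $\Q_{14}$.

Let $x=v_4$. Then $\beta_V$ takes values in $\{\pm1\}$, so $E=A/\rad\beta_V\cong\F_2^{2r}$. An irreducible $A$-stable subspace $S'$ of $V$ is nondegenerate or totally isotropic. Suppose that none is nondegenerate. A stable complement $S''$ of $S'^\perp$ is dual to $S'$, so it is irreducible and totally isotropic, and $S'\oplus S''$ is nondegenerate. By induction, $V$ is an orthogonal sum of nondegenerate irreducible subspaces and of hyperbolic pairs of irreducible subspaces.

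By Lemma~\ref{pauli}, $A$ therefore lies in the group attached in Subsection~\ref{c4} to some data $r,k,h,q_1,\dots,q_k$. By maximality it equals that group. The conjugacy class of the group depends only on $r,k,h$ and on the $\Sp(E)$-orbit of $(q_1,\dots,q_k)$, because the generators in Lemma~\ref{pauli} can be chosen freely and $q_i$ determines the form on $S_i$ up to a scalar. The only data missing from our list are $r=k=2$ with $q_1=q_2$. In that case the exchange of $S_1$ and $S_2$ centralizes $A$ in $\PSp(V)$ and does not lie in $A$, against maximality.
\end{proof}

\section{Technical proofs for the outer gradings}\label{techouter}

\subsection{The reduction}

\begin{lm}\label{trouter}
If $x_s$ is outer and its support lies in $\{0,1\}$, then $\tr x_s\ge2$.
\end{lm}

\begin{proof}
Write $x_s=\sigma t$. The involution $\sigma$ acts as $1$ on $\mathfrak f_4$ and as $-1$ on the $26$-dimensional module, whose weights are the short roots and zero twice. The short roots cancel in the trace, so $\tr x_s=2+\sum\alpha(t)$, where the sum runs over the $24$ long roots of $F_4$. The coefficient of $\alpha_1$ is $0$ in twelve of them, and it is $2$ and $-2$ in six each. Since $\alpha_i(t)=1$ for $i\ge2$,
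\[
\tr x_s=14+12\operatorname{Re}\bigl(\alpha_1(t)^2\bigr)\ge2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{redouter}]
Let $Q$ be an outer MAD-group. By (S2) and Lemma~\ref{vertex}, it is enough to find an outer $x\in Q$ of finite order that is conjugate to an $x_s$ whose support does not lie in $\{0,1\}$. If $\dim Q\le1$, this follows from Lemmas~\ref{basic}(c) and~\ref{trouter}.

Let $\dim Q\ge2$, and fix an outer $y\in Q$ of finite order. Take a cocharacter $\lambda$ of $Q^\circ$ on which no nonzero weight of $L$ vanishes, and put $t=\lambda(\zeta_\ell)$ for a large prime $\ell$. Then $L^t=L^{Q^\circ}$, and $t$ is a power of $x=yt$. Hence $\Lie Q\subset L^x\subset L^{Q^\circ}$, so $\Lie Q$ is central in $L^x$. By (K2), the support has at least three nodes.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Sections~\ref{inner} and~\ref{outer} construct quasitori $\Q_1,\dots,\Q_{14}$ with the structures, types and identity components in the table. In particular, $\dim L^{\Q_i}=\dim\Q_i$ for all $i$. By Theorems~\ref{allinner} and~\ref{allouter}, every MAD-group is conjugate to one of them. No two of them are conjugate, since no two rows of the table agree. It remains to see that each $\Q_i$ is maximal.

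Otherwise $\Q_i$ is properly contained in a conjugate $Q'$ of some $\Q_j$. From $L^{Q'}\subset L^{\Q_i}$ we get $\dim Q'=\dim\Q_i$. So $\Q_i/\Q_i^\circ$ is isomorphic to a proper subgroup of $\Q_j/\Q_j^\circ$. Among groups of equal dimension, the table allows this only for $(i,j)=(7,13)$ and $(i,j)=(8,12)$. But the grading of $Q'$ refines that of $\Q_i$, and in both cases $\Q_j$ has a larger component than any component of $\Q_i$: the dimensions are $6>4$ and $5>3$. This contradiction completes the proof. \qed

\end{document}
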